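\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{A Direct Proof of the Visual Decomposition Theorem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{examplenum}
\newenvironment{example}{\par\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcounter{remarknum}
\newenvironment{remark}{\par\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\begin{document}
\maketitle

\begin{abstract}
A decomposition of a Coxeter group is visual when its vertex and edge
groups are generated by sets of Coxeter generators. Mihalik and Tschantz
showed that an embedding of a Coxeter group in the fundamental group of a
graph of groups yields a visual decomposition subordinate to that graph of
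groups. We derive their theorem, in arbitrary rank, from a single identity,
proved by sliding two generators toward each other in the Bass-Serre tree.
The existence of this tree is the only result quoted.
\end{abstract}

\section{Introduction}

Let $S$ be a set, possibly infinite, and let
$m:S\times S\to\{1,2,\ldots,\infty\}$ be a symmetric function taking the
value $1$ exactly on the diagonal. The group
$$W=\langle S : (st)^{m(s,t)}\ \text{ whenever } m(s,t)<\infty\rangle$$
is a {\it Coxeter group}, the pair $(W,S)$ is a {\it Coxeter system}, and the
subgroups $\langle A\rangle$ with $A\subseteq S$ are its {\it special
subgroups}. Consider a graph of groups $\Psi$ built from special subgroups,
with inclusions for edge maps. It is a {\it visual decomposition} of $W$ if
including the vertex groups in $W$ induces an isomorphism $\pi_1(\Psi)\to W$.
The following is the main theorem of M.~Mihalik and S.~Tschantz \cite{MT}.

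\begin{theorem}[Main Theorem]\label{main}
Let $(W,S)$ be a Coxeter system and $\Lambda$ a graph of groups with
$W\leq\pi_1(\Lambda)$. There is a visual decomposition $\Psi$ of $W$ such that
\begin{enumerate}
\item every vertex group of $\Psi$ lies in a conjugate of a vertex group of
$\Lambda$,
\item every edge group of $\Psi$ lies in a conjugate of an edge group of
$\Lambda$, and
\item every special subgroup lying in a conjugate of a vertex group of
$\Lambda$ lies in a vertex group of $\Psi$.
\end{enumerate}
\end{theorem}

Mihalik and Tschantz obtain $\Psi$ by labeling each vertex and edge of the
Bass-Serre tree of $\Lambda$ with the generators that fix it. We use their
construction. Conditions (1)--(3) are then immediate, and what must be proved
is that $\pi_1(\Psi)\to W$ is an isomorphism.

In \cite{MT} this is done in stages. A comparison of presentations gives a
criterion for a tree of special subgroups to be a visual decomposition (the
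``if'' half of lemma 4 there). Its first condition is checked by showing that
the fixed set of a generator is a nonempty subtree. Its second is checked by
combining the finiteness of $\langle s,t\rangle$, for $m(s,t)<\infty$, with the
fixed point theorem for finite groups acting on trees. The same two conditions
appear in E.~Fioravanti's treatment of visual splittings \cite[\S3.2]{F}, and
fixed subtrees are used for graph products by O.~Bensaid, A.~Genevois and
R.~Tessera \cite[Proposition 4.9]{BGT}.

The original argument is already short, and our simplification is in the number
of ingredients. A generator has a copy in $\pi_1(\Psi)$ for each vertex it
fixes. We show by one induction that {\it the Coxeter relations hold no matter
which copies are used}. This gives a homomorphism $W\to\pi_1(\Psi)$, and the
diagonal case $m(s,s)=1$ of the same statement says that it is onto. The
criterion and its two verifications are thus replaced by one identity. Of the
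fixed point theorem there remains only the observation that an involution fixes
a midpoint. We use nothing about $W$ beyond its presentation, not even the
finiteness of $\langle s,t\rangle$.

The path that appears in the induction is borrowed from the classical
description of the axis of a product of two tree automorphisms with disjoint
fixed sets (see J.-P.~Serre \cite[\S I.6.5]{Serre}, and M.~Culler and
J.~Morgan \cite[\S1]{CM}).

\section{Graphs of Groups}

An edge path in a tree is {\it reduced} if consecutive edges are distinct. Two
vertices are joined by exactly one reduced path, their {\it geodesic}, so a
reduced path of positive length is never closed. We quote the existence of the
Bass-Serre tree \cite[\S I.5.3, Theorem 12]{Serre}.

\begin{proposition}\label{BS}
For any graph of groups $\Lambda$, the group $\pi_1(\Lambda)$ acts on a tree
$T$ so that no element interchanges the endpoints of an edge, and so that the
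stabilizers of the vertices (resp.\ edges) of $T$ are exactly the conjugates of
the vertex (resp.\ edge) groups of $\Lambda$.
\end{proposition}

In particular, an element fixing an edge of $T$ fixes both of its endpoints.

Next suppose $\Psi$ is a tree of subgroups of $W$ whose edge maps are
inclusions. For a vertex $v$ and $g\in\Psi(v)$, write $g_v$ for the copy of $g$
belonging to $v$. By definition, $\pi_1(\Psi)$ is the free product of the vertex
groups modulo the relations
$$g_u=g_v\qquad(e\text{ an edge with endpoints }u,v,\text{ and }g\in\Psi(e)).$$
The homomorphism $\psi:\pi_1(\Psi)\to W$ induced by inclusion is given by
$\psi(g_v)=g$.

\section{Proof of the Main Theorem}

\noindent{\bf Proof of Theorem \ref{main}:}
Take $T$ from proposition \ref{BS}. Define a tree of groups $\Psi$ on $T$, with
inclusions for edge maps, by setting
$$\Psi(x)=\langle\{s\in S: sx=x\}\rangle$$
for each vertex or edge $x$. As $\Psi(x)$ fixes $x$, we have (1) and (2). A
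special subgroup $\langle A\rangle$ as in (3) fixes some vertex $v$, and then
$A\subseteq\Psi(v)$. This gives (3).

We claim that if $s,t\in S$ fix the vertices $u,v$ respectively, and
$m=m(s,t)<\infty$, then
\begin{equation}
(s_ut_v)^m=1\quad\text{in }\pi_1(\Psi).\tag{$*$}
\end{equation}
The case $s=t$ is allowed. We induct on the length of the geodesic $\alpha$ from
$u$ to $v$. If $u=v$, then $(*)$ holds already in $\Psi(u)$. Otherwise let $e$
and $f$ be the first and last edges of $\alpha$. If $se=e$, then $s_u=s_{u'}$
for the other endpoint $u'$ of $e$, and induction applies. It applies in the
same way if $tf=f$.

The remaining case, $se\neq e$ and $tf\neq f$, is impossible. Put $g=ts$, so
that $g^m=1$. Let $\beta$ be $\alpha$ followed by the reverse of $t\alpha$. This
path runs from $u$ through $v$ to $tu=gu$, and it is reduced since $f\neq tf$.
Its last edge $te$ differs from the first edge $tse$ of $g\beta$. Translating by
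powers of $g$, we see that
$$\beta\cdot g\beta\cdots g^{m-1}\beta$$
is a reduced path of positive length from $u$ to $g^mu=u$. A tree has no such
path, and $(*)$ follows.

Now pick a vertex $o$. Each $s\in S$ reverses the geodesic from $o$ to $so$ and
flips no edge, so the midpoint of this geodesic is a vertex $u(s)$ fixed by $s$.
By $(*)$, the assignment $s\mapsto s_{u(s)}$ extends to a homomorphism
$\sigma:W\to\pi_1(\Psi)$, and $\psi\sigma$ is the identity on $S$, hence on $W$.
Taking $t=s$ in $(*)$ gives $\sigma(s)s_v=1$ for every vertex $v$ fixed by $s$.
The elements $s_v$ generate $\pi_1(\Psi)$, so $\sigma$ is onto. Hence $\sigma$
is an isomorphism with inverse $\psi$. $\square$

\begin{remark}\label{finite}
As observed in \cite{MT}, $\Psi$ may be taken to be finite when $S$ is finite.
Here this follows by defining $\Psi$ only on a nonempty subtree $T_0$ containing
all of the vertices $u(s)$. The proof that $\psi$ is an isomorphism is
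unchanged, since the induction moves $u$ and $v$ only along $\alpha$ (the path
$\beta$ and its translates are still taken in $T$). For (3), suppose
$A\subseteq S$ fixes a vertex $v$ of $T$, and let $v'$ be the vertex of $T_0$
nearest $v$. Each $s\in A$ fixes the geodesic from $v$ to $u(s)$ pointwise, and
this geodesic passes through $v'$. So $A\subseteq\Psi(v')$.
\end{remark}

\begin{example}
Let $W=\langle a,b,c: a^2,b^2,c^2,(ab)^3\rangle$. The automorphism that fixes
$a$ and $b$ and sends $c$ to $aca$ carries the splitting
$\langle a,b\rangle*_{\langle b\rangle}\langle b,c\rangle$ to $A*_CB$, where
$A=\langle a,b\rangle$, $B=\langle b,aca\rangle$ and $C=\langle b\rangle$. The
cosets $u=B$, $v=A$ and $w=aB$ are consecutive vertices of the Bass-Serre tree
of $A*_CB$. On the subtree they span, $\Psi$ is
$$\langle b\rangle*_{\langle b\rangle}\langle a,b\rangle*_{\{1\}}\langle c\rangle.$$
No vertex group has both $b_u$ and $a_v$ among its given generators. Sliding $b$
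across the first edge turns $(b_ua_v)^3$ into $(b_va_v)^3$, which is trivial in
$\Psi(v)$. The same slide turns $b_ub_v$ into $b_v^2$, which is the diagonal
case of $(*)$.
\end{example}

\end{document}
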